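\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sph{\mathbb S^{n-1}}
\def\M{\mathsf M}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}
\def\cC{\mathcal C}
\def\cN{\mathcal N}
\def\bY{\mathbf Y}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Large deviations for Wendel's problem in convex bodies}
\author{Claude}
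\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the convex hull of $N$ independent copies of a log-concave random vector in $\R^n$. If the law is symmetric, Wendel's formula gives the probability that this hull misses the origin. We determine the exponential rate of this probability with no symmetry assumption, uniformly over all log-concave laws, as $N/n\to\alpha$. The rate is given by a variational formula that involves only one-dimensional projections. For centered laws, we show that it coincides with Wendel's rate for all $\alpha$ up to a universal constant larger than $2$, but \emph{not} for all $\alpha$. We also show that simplices attain the largest rate for every $\alpha$, which gives a sharp reverse form of the Wagner--Welzl inequality at the exponential scale. Lastly, we obtain the rate for atomless product measures under a second moment assumption.
\end{abstract}

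\subjclass[2020]{60F10, 52A22, 52A23, 60D05}
\keywords{Large deviations, random polytopes, Wendel's theorem, log-concave measures, variational formula}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X_1,\dots,X_N$ be independent copies of a random vector $X$ in $\R^n$. A basic quantity in stochastic geometry is the probability that their convex hull misses the origin,
\[
p_N(X)\doteq\P\big(0\notin\conv(X_1,\dots,X_N)\big)
=\P\big(\exists\,\theta:\ \ip{X_i}{\theta}>0\text{ for all }i\le N\big).
\]
It is also the probability that a random system of homogeneous linear inequalities can be solved. Wendel \cite{Wen} showed that if $X$ has a symmetric density, then
\begin{equation}\label{wendel}
p_N(X)=2^{-N+1}\sum_{k=0}^{n-1}\binom{N-1}{k}.
\end{equation}
In particular, if $N/n\to\alpha>1$, then $\frac1n\log p_N(X)$ converges to
\[
\cW_\alpha\doteq
\begin{cases}0,&\alpha\le 2,\\
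\alpha\log\frac{\alpha}{2}-(\alpha-1)\log(\alpha-1),&\alpha>2.\end{cases}
\]

The proof of \eqref{wendel} flips the signs of the points, and it gives no information once symmetry is lost. Wagner and Welzl \cite{WW} proved that the right-hand side of \eqref{wendel} remains a lower bound for every law with a density. To our knowledge, the true exponential rate has not been determined even for the uniform measure on a centered simplex. In this paper, we answer the following question.

\begin{quote}\itshape
At what exponential rate does the convex hull of $\alpha n$ random points of a convex body in $\R^n$ miss a given point? For the centroid, when is the answer Wendel's rate, and which body is the worst?
\end{quote}

Our results are as follows.
\begin{description}
\item[Theorem \ref{th-rate}] a variational formula for the rate, valid for every log-concave law and every point.
\item[Theorem \ref{th-wendel}] at the centroid, Wendel's rate holds for all log-concave laws in a universal range of $\alpha$ beyond $2$, but fails for simplices when $\alpha\ge16$.
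\item[Theorem \ref{th-simplex}] at the centroid, simplices have the largest rate for every $\alpha$.
\item[Theorem \ref{th-prod}] the rate for atomless product measures with finite variance.
\end{description}

The difficulty is that a separating direction is selected by the sample. It need not be one of the typical directions along which $X$ is almost Gaussian, and at the exponential scale the atypical directions cannot be discarded. We show that every direction is the sum of two parts. One lies on a line taken from a list of size $e^{o(n)}$, and the other contributes almost independent Gaussian noise. This reduces the problem to a vector with a single non-Gaussian coordinate, which we treat by conic integral geometry.

In Sect.~\ref{sec-main}, we state our results for log-concave laws. In Sect.~\ref{sec-reform}, we isolate the hypotheses that the proof needs. Sects.~\ref{sec-gauss}--\ref{sec-lc} establish the formula for the rate, and Sect.~\ref{sec-wendel} compares it with Wendel's. Product measures are treated in Sect.~\ref{sec-prod}, and the extremal problem is solved in Sect.~\ref{sec-var}.

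\subsection{Relation to prior work}

Formula \eqref{wendel} is equivalent to Cover's theorem on linear separability \cite{Cov}. Versions for discrete symmetric laws appear in \cite{Fur,Tik}, and exact formulas for shifted Gaussian laws in \cite{KZ}. For general laws, the upper bounds of \cite{Nas,HLO} are in terms of the half-space depth of the point. They do not match the lower bound of \cite{WW}, and do not identify the rate. Expressions of the kind that enter our formula are familiar for Gaussian data from Gardner's replica computations \cite{Gar} and from Stojnic's large deviation estimates \cite{Sto}.

Several ingredients of our proof come from earlier work. Cand\`es and Sur \cite{CS} used cones of the type in Sect.~\ref{sec-gauss}, together with the kinematic formula of \cite{ALMT}, to locate a separability threshold. We study the large deviations of the intrinsic volumes of such cones. The replacement argument of Sect.~\ref{sec-comp} is a multiplicative version of Lindeberg's method for partition functions \cite{KM,OT}, and uses polynomial approximation as in \cite{MS}. Those works concern typical behavior, rather than exponentially small probabilities. Splitting a direction into a localized and a delocalized part is central to the large deviations of eigenvalues in \cite{CDG}. For a log-concave law there are no preferred coordinates, and we obtain the splitting from a Gaussian width estimate, in the spirit of \cite{Eld}, and the energy increment argument of \cite{FK}. The random rounding in Lemma \ref{lem-net} follows \cite{Liv}.

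Our main geometric input is Klartag's logarithmic bound on the Poincar\'e constant \cite{Kla}. Dimension-free bounds have recently been obtained (see \cite{SZ,BKL,Mil}), but we do not need them. Derivatives of tilted averages and cumulant tensors, which we use in Sect.~\ref{sec-lc}, also play a role in \cite{SZ,BKL}.

\subsection{Setup and notation}

Throughout, $\alpha>1$ is fixed and $N=N_n$ satisfies $N/n\to\alpha$. We take $n$ large enough that $n<N\le2\alpha n$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $x_\pm\doteq\max(\pm x,0)$. Inequalities between vectors, and the maps $x\mapsto x_\pm$, are understood coordinatewise. The letter $G$ denotes a standard Gaussian variable independent of everything else, with density $\varphi$ and distribution function $\Phi$.

A random vector is \emph{log-concave} if it has a log-concave density, and \emph{isotropic} if it has mean zero and identity covariance. If $\xi$ is both, then for $\theta\in\sph$ the projection $\ip{\xi}{\theta}$ is log-concave, its density is at most $1$, and $\E e^{|\ip{\xi}{\theta}|/C}\le2$ for a universal constant $C$; see \cite{BGVV}. We refer to \cite{Ver} for standard facts on nets and Gaussian matrices.

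\section{Main results}\label{sec-main}

\subsection{The exponential rate}

For $\beta\in[0,\infty)$, let $\psi_\beta(x)\doteq e^{-\beta x_-^2/2}$, and let $\psi_\infty$ be the indicator of $[0,\infty)$. With $\lambda=(1+\beta)^{-1/2}$, define
\begin{equation}\label{hdef}
h_\beta(y)\doteq\E\,\psi_\beta(G+y)=\Phi(y)+\lambda e^{-(1-\lambda^2)y^2/2}\,\Phi(-\lambda y),
\end{equation}
and set $h_\beta(+\infty)\doteq1$. For a random variable $Y$ with values in $(-\infty,+\infty]$, let $\M_\beta(Y)\doteq\E h_\beta(Y)$ and
\[
\Psi_\alpha(Y)\doteq\inf_{0\le\beta<\infty}\Big\{\tfrac12\log(1+\beta)+\alpha\log\M_\beta(Y)\Big\}\le0 .
\]
For a random vector $X$ in $\R^n$, define
\begin{equation}\label{Rdef}
\cR_\alpha(X)\doteq\sup_{z\in\R^n}\Psi_\alpha\big(\ip{X}{z}\big).
\end{equation}

\begin{theorem}[Exponential rate]\label{th-rate}
As $n\to\infty$,
\[
\sup_X\Big|\frac1n\log p_N(X)-\cR_\alpha(X)\Big|\to0,
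\]
where the supremum is over all log-concave random vectors $X$ in $\R^n$.
\end{theorem}

We prove Theorem \ref{th-rate} in Sect.~\ref{sec-lc}. There is no condition on the mean of $X$, so the theorem gives the probability of missing any prescribed point.

\subsection{Comparison with Wendel's rate}

Since $\M_\beta(0)=(1+\lambda)/2$, a direct calculation gives $\Psi_\alpha(0)=\cW_\alpha$, with the infimum attained at $\beta=\alpha(\alpha-2)_+$. Thus the choice $z=0$ in \eqref{Rdef} corresponds to the Wagner--Welzl bound. By \eqref{hdef}, we have $h_\beta(y)+h_\beta(-y)\le1+\lambda$, so this choice is optimal when $X$ is symmetric. Let $\Delta^{(n)}$ be uniformly distributed on a simplex in $\R^n$ with centroid at the origin.

\begin{theorem}[Persistence and failure of Wendel's rate]\label{th-wendel}\leavevmode
\begin{enumerate}
\item There is a universal $\alpha_0>2$ such that $\cR_\alpha(X)=\cW_\alpha$ for all $\alpha\le\alpha_0$ and all centered log-concave $X$.
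\item For $\alpha\ge16$, we have $\liminf_n\cR_\alpha(\Delta^{(n)})>\cW_\alpha$.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{th-wendel} in Sect.~\ref{sec-wendel}.

\subsection{Extremal bodies}

Let $E$ be a standard exponential variable, and define
\[
\cR^*_\alpha\doteq\sup_{t\in\R}\Psi_\alpha\big(t(1-E)\big).
\]

\begin{theorem}[Extremality of the simplex]\label{th-simplex}
Every centered log-concave $X$ satisfies $\cW_\alpha\le\cR_\alpha(X)\le\cR_\alpha^*$. Moreover,
\[
\lim_{n\to\infty}\frac1n\log\sup_Xp_N(X)=\lim_{n\to\infty}\frac1n\log p_N(\Delta^{(n)})=\cR^*_\alpha,
\]
where the supremum is over all centered log-concave $X$ in $\R^n$.
\end{theorem}

We prove Theorem \ref{th-simplex} in Sect.~\ref{sec-var}.

\section{A more general formulation}\label{sec-reform}

\subsection{Regular sequences}

The next definition covers both log-concave and product measures.

\begin{definition}
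A sequence of isotropic random vectors $\xi=\xi^{(n)}$ in $\R^n$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] There is a function $\omega$, with $\omega(\eta)\to0$ as $\eta\downarrow0$, such that $\P(|\ip{\xi}{\theta}-x|<\eta)\le\omega(\eta)$ for all $n$, $\theta\in\sph$, $x\in\R$ and $\eta>0$.
\item[(R2)] For all $R,\eta>0$, there are $\delta>0$ and finite subsets $W_n$ of the unit ball, with $\log|W_n|=o(n)$, such that
\[
\big|\E e^{i\ip{\xi}{z+u}}-e^{-|u|^2/2}\,\E e^{i\ip{\xi}{z}}\big|\le\eta
\]
whenever $|z|,|u|\le R$, $u\perp z$ and $\max_{w\in W_n}|\ip{u}{w}|\le\delta$.
\end{itemize}
\end{definition}

\begin{theorem}\label{th-gen}
Let $(\xi^{(n)})$ be regular, let $m_n\in\R^n$ be arbitrary, and let $X=X^{(n)}\doteq m_n+\xi^{(n)}$. Then $\frac1n\log p_N(X)-\cR_\alpha(X)\to0$.
\end{theorem}

We complete the proof in Sect.~\ref{ssec-proof}, and begin here with a reduction. Since $h_\beta\ge\Phi$,
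\begin{equation}\label{trivial}
\Psi_\alpha(Y)\ge\alpha\log\E\Phi(Y),\qquad\text{and hence}\qquad
\cR_\alpha(X)\ge\alpha\log\P(\ip{X}{\theta}>0)
\end{equation}
for every $\theta$, by taking $z=t\theta$ and $t\to\infty$. Let $c_n\doteq\inf_{\theta\in\sph}\P(\ip{X}{\theta}>0)$. By (R1), hyperplanes carry no mass, so $(1-c_n)^N\le p_N(X)\le1$ and $\alpha\log(1-c_n)\le\cR_\alpha(X)\le0$. The theorem therefore holds along any subsequence on which $c_n\to0$. Hence, we assume in its proof that
\begin{equation}\label{depth}
c_n\ge c>0\quad\text{for all }n.
\end{equation}
Chebyshev's inequality in the direction $-m_n$ then gives $|m_n|^2\le1/c$. Let $B\doteq1+1/c$, and let $\cY$ be the class of real random variables $Y$ such that
\[
\E Y^2\le B,\qquad \P(Y>0)\ge c,\qquad\P(Y<0)\ge c,\qquad\P(|Y|<\eta)\le\omega(\eta)\ \text{ for all }\eta>0.
\]
This class contains $\ip{X}{e}$ for every $e\in\sph$. It is tight, and closed under convergence in law.

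\begin{lemma}\label{lem-cont}\leavevmode
\begin{enumerate}
\item If $\P(Y\ge0)\ge c$ and $\P(Y'\ge0)\ge c$, then
\[
|\Psi_\alpha(Y)-\Psi_{\alpha'}(Y')|\le|\alpha-\alpha'|\log\tfrac2c+\tfrac{2\alpha}{c}\sup_\beta|\M_\beta(Y)-\M_\beta(Y')|.
\]
On real variables of this kind, $\Psi_\alpha$ is continuous for convergence in law.
\item For $\gamma>0$, there are a finite partition of $\R$ into intervals $I$ and points $t_I\in\R$ such that, with $Y_I\doteq\sup_{t\in I}tY$,
\[
\sup_{t\in I}\Psi_\alpha(tY)\le\Psi_\alpha(Y_I)\le\Psi_\alpha(t_IY)+\gamma\qquad\text{for all }I\text{ and all }Y\in\cY.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each $h_\beta$ is non-decreasing and $1$-Lipschitz, and $\Phi\le h_\beta\le1$. In particular, $c/2\le\M_\beta\le1$ for the variables in (1), and (1) follows. The first inequality in (2) holds by monotonicity. If $I$ has length at most $\ell$ and $t_I\in I$, then $0\le\M_\beta(Y_I)-\M_\beta(t_IY)\le\ell\sqrt B$. If $I=[T,\infty)$ and $t_I=T$, then $Y_I=TY$ on $\{Y\le0\}$, so the same difference is at most $\E\Phi(-T|Y|)\le\omega(\eta)+\Phi(-T\eta)$. The interval $(-\infty,-T]$ is handled in the same way. Choose $\eta$ small, then $T$ large, and cut $(-T,T)$ into short intervals.
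\end{proof}

\subsection{Approximate separation}

For a random vector $U$, a margin $\kappa\in\R$ and a tolerance $\eps\ge0$, let
\[
q_N(U;\kappa,\eps)\doteq\P\big(\exists\text{ a unit vector }\theta:\ \ip{U_i}{\theta}>\kappa\text{ for all but at most }\eps N\text{ indices }i\le N\big),
\]
where the $U_i$ are independent copies of $U$. Thus, $p_N(U)=q_N(U;0,0)$.

\begin{lemma}\label{lem-resample}
Suppose $\P(\ip{U}{\theta}>0)\ge c/2$ for all $\theta\ne0$, and let $\eps<1/2$. Then $q_N(U;0,\eps)\le e^{\chi(\eps)N}p_N(U)$, where $\chi$ depends only on $c$, and $\chi(\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $j=\lfloor\eps N\rfloor$. A union bound gives $q_N(U;0,\eps)\le\binom Njp_{N-j}(U)$. If the first $N-j$ points can be separated from the origin, select a separating direction from a fixed countable dense set. The other $j$ points are independent of this direction, so $p_N(U)\ge(c/2)^jp_{N-j}(U)$.
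\end{proof}

\begin{lemma}\label{lem-net}
For $\kappa,\eps,D>0$, there are $C<\infty$ and sets $\cN\subset\{\theta\in\R^n:\frac12\le|\theta|\le2\}$, with $|\cN|\le e^{Cn}$, such that the following holds. If $\E|U|^2\le Bn$, then with probability at least $1-e^{-Dn}$, every $\theta\in\sph$ admits $\theta'\in\cN$ with $|\ip{U_i}{\theta-\theta'}|\le\kappa$ for all but at most $\eps N$ indices $i$.
\end{lemma}

\begin{proof}
By Markov's inequality, the probability that $|U_i|^2>An$ for more than $\eps N/2$ indices is at most $2^N(B/A)^{\eps N/2}$. Choose $A$ so that this is at most $e^{-Dn}$, and then $b\le1/2$ with $Ab^2/\kappa^2\le\eps/2$. Let $\cN$ consist of the points of $bn^{-1/2}\mathbb Z^n$ with norm in $[\frac12,2]$. A comparison of volumes gives $|\cN|\le e^{Cn}$.

Fix the sample and $\theta$. Round the coordinates of $\theta$ independently, and without bias, to neighboring multiples of $bn^{-1/2}$. The result $\theta'$ lies in $\cN$. If $|U_i|^2\le An$, then the mean of $\ip{U_i}{\theta-\theta'}^2$ over the rounding is at most $Ab^2$. Hence, for some rounding, at most $\eps N/2$ of these indices have $|\ip{U_i}{\theta-\theta'}|>\kappa$.
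\end{proof}

\section{The rate for a single non-Gaussian coordinate}\label{sec-gauss}

For $Y\in\cY$, let $Z_d(Y)\doteq(Y,G_1,\dots,G_d)\in\R^{d+1}$, where the $G_j$ are independent standard Gaussian variables, independent of $Y$. A sample of size $N$ consists of a column $\bY=(Y_1,\dots,Y_N)$ and an $N\times d$ Gaussian matrix $\Gamma$. We express the separation probability through a cone in Sect.~\ref{ssec-cone}, compute its rate in Sect.~\ref{ssec-V}, and show that small margins do not matter in Sect.~\ref{ssec-margin}.

\subsection{A conic representation}\label{ssec-cone}

Let $\cC\doteq[0,\infty)^N+\R\bY$, and let $g$ be an independent standard Gaussian vector in $\R^N$. Let $\pi$ be the point of $\cC$ nearest to $g$, let $r\doteq g-\pi$, and let $V$ be the dimension of the normal cone of $\cC$ at $\pi$. Given $\bY$, the law of $N-V$ is the sequence of conic intrinsic volumes of $\cC$.

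The conic Crofton formula and the interlacing inequality \cite[Sect.~5]{ALMT} state that, for a fixed polyhedral cone with non-empty interior and a uniformly random subspace $L\subset\R^N$ of dimension $1\le d<N$,
\[
\P(V<d)\le\P(L\cap\cC\ne\{0\})\le\P(V\le d).
\]
We apply this, given $\bY$, to the range of $\Gamma$. Almost surely, $L\cap\cC\neq\{0\}$ if and only if $t\bY+\Gamma u\ge0$ for some $t\in\R$ and $u\ne0$. A strict solution can always be perturbed so that $u\ne0$. Therefore, for every $\kappa>0$,
\begin{equation}\label{crofton}
p_N(Z_d(Y))\le\P(V\le d),\qquad\P(V<d)\le q_N(Z_d(Y);-\kappa,0).
\end{equation}

We also need the following form of the conic Steiner formula \cite{MT}. For every event $\mathcal A$ determined by $(\bY,\pi)$, and every $\beta\in[0,\infty)$,
\begin{equation}\label{steiner}
\E\big[e^{-\beta|r|^2/2};\mathcal A\big]=\E\big[(1+\beta)^{-V/2};\mathcal A\big].
\end{equation}
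To see this, fix $\bY$ and a face of $\cC$. The set of $g$ for which $\pi$ lies in the relative interior of this face is the orthogonal sum of that relative interior and its normal cone. The Gaussian measure factorizes on this sum, and the dilation by $(1+\beta)^{-1/2}$ preserves the normal cone. This gives \eqref{steiner}. Note that $V$ is itself determined by $(\bY,\pi)$.

\subsection{Large deviations of $V$}\label{ssec-V}

\begin{proposition}\label{prop-V}
Let $N,d\to\infty$ with $N/d\to a>1$.
\begin{enumerate}
\item Uniformly in $Y\in\cY$, we have $\frac1d\log\P(V\le d)\le\sup_{t\in\R}\Psi_a(tY)+o(1)$.
\item Fix $Y\in\cY$, $\beta_0\in[0,\infty)$, and a continuous function $s:[\beta_0,\infty]\to\R$. Then
\[
\liminf\frac1d\log\P(V<d)\ge\inf_{\beta_0\le\beta<\infty}\Big\{\frac12\log\frac{1+\beta}{1+\beta_0}+a\log\M_\beta\big(s(\beta)Y\big)\Big\}.
\]
In particular, the left-hand side is at least $\Psi_a(tY)$ for every $t\in\R$.
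\end{enumerate}
\end{proposition}

Non-constant functions $s$ are used only in Sect.~\ref{sec-var}.

\begin{proof}
(1) Take the partition of Lemma \ref{lem-cont}(2), with $a$ in place of $\alpha$. Let $\mathcal A_I$ be the event that $\pi+t\bY\ge0$ for some $t\in I$. Since $\pi\in\cC$, one of these events occurs. For such a $t$, we have $g+t\bY\ge r$. Hence, on $\mathcal A_I$,
\[
e^{-\beta|r|^2/2}\le\prod_i\psi_\beta(g_i+tY_i)\le\prod_i\psi_\beta\big(g_i+(Y_i)_I\big).
\]
By \eqref{steiner}, $\P(V\le d,\ \mathcal A_I)\le(1+\beta)^{d/2}\,\M_\beta(Y_I)^N$ for every $\beta$. Optimizing $\beta$ separately for each $I$ gives
\[
\P(V\le d)\le\sum_I\exp\big(d\,\Psi_{N/d}(Y_I)\big),
\]
and Lemma \ref{lem-cont} yields the claim.

(2) For $\beta\in[\beta_0,\infty]$, write $M_\beta\doteq\M_\beta(s(\beta)Y)\in[c/2,1]$. Let $Q_\beta$ be the law with density $\psi_\beta(G+s(\beta)Y)/M_\beta$ with respect to the law of $(Y,G)$. These densities are uniformly bounded and almost surely continuous in $\beta$. Hence, the convex function
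\[
\ell_\beta(t)\doteq\E_{Q_\beta}(G+tY)_-^2
\]
is continuous in $\beta$ for each $t$. Because $Y$ takes both signs, $\ell_\beta$ has a unique minimizer $t_\beta$. Indeed, it is strictly convex and coercive for $\beta<\infty$, while $\ell_\infty$ vanishes only at $s(\infty)$. By convexity, $t_\beta$ is continuous in $\beta$, and therefore so is
\[
\rho(\beta)\doteq Q_\beta(G+t_\beta Y<0).
\]
Moreover, $\rho(\infty)=0$.

We claim that for $\beta<\infty$, if the pairs $(Y_i,g_i)$ are independent with law $Q_\beta$, then $V/N\to\rho(\beta)$ in probability. Let $\hat t$ minimize $|(g+t\bY)_-|$. Then $r=-(g+\hat t\bY)_-$ and $\pi=(g+\hat t\bY)_+-\hat t\bY$. The normal cone at $\pi$ consists of the vectors $r'\le0$ that are orthogonal to $\bY$ and vanish wherever $g_i+\hat tY_i>0$. This cone contains $r$, so
\[
\#\{i:g_i+\hat tY_i<0\}-1\le V\le\#\{i:g_i+\hat tY_i\le0\}.
\]
The law of large numbers and convexity give $\hat t\to t_\beta$. For any $\eta>0$, both counts thus eventually lie between the numbers of indices with $g_i+t_\beta Y_i<-\eta|Y_i|$ and with $g_i+t_\beta Y_i\le\eta|Y_i|$. The claim follows, since $G+t_\beta Y$ has no atoms under $Q_\beta$.

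Now fix $b\in(0,1/a)$. If $\rho(\beta_0)\le b$, let $\beta=\beta_0$. Otherwise, choose $\beta<\infty$ with $\rho(\beta)=b$. For $\eta>0$, the event $\mathcal A\doteq\{(\rho(\beta)-\eta)N\le V<d\}$ has $Q_\beta^{\otimes N}$-probability at least $1/2$ for large $N$. Since $|r|\le|(g+s(\beta)\bY)_-|$, it follows from \eqref{steiner} that
\[
\tfrac12M_\beta^N\le\E\big[e^{-\beta|r|^2/2};\mathcal A\big]\le(1+\beta)^{-(\rho(\beta)-\eta)N/2}\,\P(V<d).
\]
Let $J$ denote the infimum in (2). Letting $N\to\infty$ and then $\eta\to0$, we find for both choices of $\beta$ that
\[
\liminf\frac1d\log\P(V<d)\ge\frac{ab}2\log\frac{1+\beta}{1+\beta_0}+a\log M_\beta\ge abJ+(1-ab)\,a\log\frac c2 .
\]
It remains to let $b\uparrow1/a$. The last assertion is the case $\beta_0=0$, $s\equiv t$.
\end{proof}

\subsection{Trading margin for dimension}\label{ssec-margin}

A separating hyperplane may pass through about $d$ of the points, so a small change of margin affects a positive fraction of them. The next lemma repairs this with a few extra Gaussian coordinates.

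\begin{lemma}\label{lem-margin}
Let $\eps\in(0,\frac18)$, $D>0$ and $k=\lceil\eps n\rceil$. There is $\kappa>0$ such that, for all large $n$, all $1\le d\le n$ and all $Y\in\cY$,
\[
q_N(Z_d(Y);-\kappa,\eps)\le q_N(Z_{d+2k}(Y);\kappa,2\eps)+e^{-Dn}.
\]
\end{lemma}

\begin{proof}
Let $D'\doteq D+2\alpha+1$. Let $H$ be a $j\times l$ Gaussian matrix with $j,l\le3\alpha n$. For a large constant $A$, we have $\|H\|\le A\sqrt n$ outside an event of probability $e^{-D'n}$. If in addition $j-l\ge\eps n/2$, then for a small constant $c_1>0$,
\begin{equation}\label{smin}
\P\Big(\min_{|x|=1}|Hx|\le c_1\sqrt n\Big)\le2e^{-D'n}.
\end{equation}
Indeed, the unit sphere has a $(c_1/A)$-net of size at most $(3A/c_1)^l$. Each point $x$ of the net satisfies $\P(|Hx|\le2c_1\sqrt n)\le(2c_1\sqrt{en/j})^j$. The product of these bounds is at most $C^nc_1^{\eps n/2}$, where $C$ does not depend on $c_1$.

Let $\Gamma'$ be an $N\times(d+2k)$ Gaussian matrix whose first $d$ columns form $\Gamma$. A subscript $S$ denotes restriction to the rows in $S$. We claim that for some $c_0>0$, the following hold outside an event of probability $e^{-Dn}$:
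\begin{itemize}
\item[(a)] $\|\Gamma'\|\le A\sqrt n$;
\item[(b)] $|(\Gamma'_S)^{\mathsf T}y|\ge c_0\sqrt n\,|y|$ whenever $|S|\le d+k$ and $y\in\R^S$;
\item[(c)] $|t\bY_S+\Gamma_Su|\ge c_0\sqrt n$ whenever $|S|=d+k$ and $t^2+|u|^2=1$.
\end{itemize}
Property (b) follows from \eqref{smin} and a union bound over the at most $2^N$ sets $S$. For (c), condition on $\bY$ and project $\R^S$ onto a hyperplane orthogonal to $\bY_S$. Then \eqref{smin} and a union bound give $|t\bY_S+\Gamma_Su|\ge c_1\sqrt n\,|u|$. The probability that $|Y_i|<\eta_0$ for more than $k/2$ indices is at most $2^N\omega(\eta_0)^{k/2}$, which is below $e^{-D'n}$ for small $\eta_0$. Outside this event, $|\bY_S|\ge c_2\sqrt n$ for a constant $c_2>0$, and so
\[
|t\bY_S+\Gamma_Su|\ge\sqrt n\,\max\{c_1|u|,\ c_2|t|-A|u|\}.
\]
This proves (c).

Assume (a)--(c), and let $\eta\doteq c_0/(2\sqrt\alpha)$ and $\kappa\le\eta/4$. Suppose that $(t,u)$ is a unit vector such that $w\doteq t\bY+\Gamma u$ satisfies $w_i>-\kappa$ for all but at most $\eps N$ indices. By (c), the set $S\doteq\{i:|w_i|\le\eta\}$ has fewer than $d+k$ elements. By (b), there is $v\in\R^{d+2k}$ with
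\[
(\Gamma'v)_i=4\kappa\quad\text{for }i\in S,\qquad|v|\le\frac{4\kappa\sqrt N}{c_0\sqrt n}.
\]
By (a), we have $|(\Gamma'v)_i|>\eta/2$ for at most $64A^2\kappa^2N/(c_0\eta)^2$ indices. Choose $\kappa$ so small that this number is at most $\eps N$ and $|v|\le1/2$. With at most $2\eps N$ exceptions, $w_i+(\Gamma'v)_i$ then exceeds $3\kappa$ for $i\in S$, and exceeds $\eta/2\ge2\kappa$ for $i\notin S$. The vector $(t,(u,0)+v)$ has norm in $[\frac12,2]$, and normalizing it completes the proof.
\end{proof}

\section{The rate for regular sequences}\label{sec-comp}

\subsection{A decomposition of the set of directions}

Given a finite subset $W$ of the unit ball, $\delta\in(0,1)$ and $e\in\sph$, define the symmetric convex set
\[
T(e)\doteq\Big\{te+u:\ |te+u|\le2,\ u\perp e,\ \max_{w\in W}|\ip uw|\le\delta\Big\}.
\]

\begin{lemma}\label{lem-cells}
Fix $\delta$, and suppose that $\log|W|=o(n)$.
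\begin{enumerate}
\item The ball of radius $2$ is covered by $e^{o(n)}$ of the sets $T(e)$.
\item Let $O$ be a uniformly random orthogonal map that fixes $e$. For large $n$, we have $\P(O\theta\in T(e))\ge1/2$ whenever $|\theta|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\theta|\le2$, and start with a fixed line $F$ through the origin. Write $P_F$ for the orthogonal projection onto $F$. As long as some $w\in W$ has $|\ip{\theta-P_F\theta}{w}|>\delta/2$, replace $F$ by $F+\R w$. Each step increases $|P_F\theta|^2$ by at least $\delta^2/4$, so there are at most $16/\delta^2$ steps. Hence, only $e^{o(n)}$ subspaces $F$ can arise. In the unit sphere of each, fix a $(\delta/4)$-net whose size depends only on $\delta$. Some $e$ in this net satisfies $|P_F\theta-\ip\theta ee|\le\delta/2$, and then $\theta\in T(e)$. This proves (1).

For (2), if $u\perp e$ and $|u|\le2$, then $\P(|\ip{Ou}w|>\delta)\le2e^{-(n-1)\delta^2/8}$ for each $w\in W$. Sum this bound over $W$.
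\end{proof}

\subsection{A replacement principle}

\begin{lemma}\label{lem-replace}
Let $f:\R\to[f_0,1]$ be continuous, where $f_0>0$, and let $s,\gamma>0$. There are $R,\eta>0$, independent of $n$ and $N$, with the following property. Let $T\subset\R^n$ be finite and non-empty. Let $U,U'$ be random vectors whose projections onto each $\theta\in T$ have second moment at most $4B$, and whose characteristic functions differ by at most $\eta$ on $R\conv(T\cup-T)$. Then
\[
F(x_1,\dots,x_N)\doteq\Big(\sum_{\theta\in T}\prod_{i=1}^Nf(\ip{x_i}\theta)\Big)^s
\]
satisfies $\E F(U_1,\dots,U_N)\le e^{\gamma N}\,\E F(U'_1,\dots,U'_N)$.
\end{lemma}

\begin{proof}
We replace the points one at a time. When all other points are fixed, $F$ is a positive multiple of $\phi(x)\doteq(\int f(\ip x\theta)\,\nu(d\theta))^s$, for some probability measure $\nu$ on $T$. Since $\phi\ge f_0^s$, it suffices to show that $|\E\phi(U)-\E\phi(U')|\le\gamma f_0^s$ for every such $\nu$.

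Given $A,\gamma'>0$, Fej\'er's theorem provides a trigonometric polynomial $\tilde f$, with values in $[f_0,1]$, such that $|f-\tilde f|\le\gamma'$ on $[-A,A]$. Choose a polynomial $P$ within $\gamma'$ of $y\mapsto y^s$ on $[f_0,1]$, and set $\tilde\phi(x)\doteq P(\int\tilde f(\ip x\theta)\,\nu(d\theta))$. By Chebyshev's inequality, the mean of $|\phi-\tilde\phi|$ under either law is at most $C(\gamma'+4B/A^2)$, where $C$ depends only on $f_0$ and $s$. Fix $A$ and $\gamma'$ so that this is at most $\gamma f_0^s/3$.

Expanding $P$ and $\tilde f$ shows that $\tilde\phi$ is the Fourier transform of a complex measure on $R\conv(T\cup-T)$. Both $R$ and a bound on the total variation of this measure depend only on $P$ and $\tilde f$. For small $\eta$, we thus have $|\E\tilde\phi(U)-\E\tilde\phi(U')|\le\gamma f_0^s/3$.
\end{proof}

\begin{proposition}\label{prop-comp}
Let $X$ be as in Theorem \ref{th-gen}, and assume \eqref{depth}. For $\eps,\gamma,D>0$, there is $\eps'\in(0,\eps)$ such that, for every $\kappa>0$, the following hold for all large $n$.
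\begin{enumerate}
\item $p_N(X)\le e^{\gamma n}\sup_{e\in\sph}q_N\big(Z_{n-1}(\ip Xe);-\kappa,\eps\big)+e^{-Dn}$.
\item If $e_n\in\sph$ and $\ip{X^{(n)}}{e_n}$ converges in law to $Y$, then
\[
q_N(Z_{n-1}(Y);\kappa,\eps')\le e^{\gamma n}q_N(X;0,\eps)+e^{-Dn}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\doteq(D+\gamma+1)/\eps$, and choose $\eps'<\eps$ with $4a\alpha\eps'\le\gamma/8$. Given $\kappa$, let $\cN$ be the set from Lemma \ref{lem-net} for the parameters $(\kappa/4,\eps',D+1)$. Choose $s>0$ with $|\cN|^s\le e^{\gamma n/8}$. Let $\ell:\R\to[0,1]$ be a continuous function, depending only on $\kappa$, to be specified below. Let $R$ and $\eta$ be given by Lemma \ref{lem-replace} for $f=e^{-a\ell/s}$, with $\gamma/(16\alpha)$ in place of $\gamma$.

For $e\in\sph$, we realize $Z_{n-1}(Y)$ as $Z\doteq Ye+G_\perp$, where $G_\perp$ is an independent standard Gaussian vector in $e^\perp$. In (1), $Y$ has the law of $\ip Xe$. In (2), $e=e_n$ and $Y$ is the limit. Apply (R2) with parameters $(2R,\eta/3)$, and let $W$ be the resulting set $W_n$ together with the vector $\sqrt c\,m_n$. If the constant $\delta$ in the definition of $T(e)$ is small enough, then for $te+u\in R\,T(e)$ with $u\perp e$,
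\[
\big|\E e^{i\ip X{te+u}}-e^{-|u|^2/2}\,\E e^{it\ip Xe}\big|\le\eta/3+|\ip{m_n}u|\le2\eta/3 .
\]
Hence, for large $n$, the characteristic functions of $X$ and $Z$ differ by at most $\eta$ on $R\,T(e)$. In (2), this uses the locally uniform convergence of characteristic functions.

Let $T\subset T(e)$ be non-empty with $|T|\le|\cN|$, and let $H_T(U)\doteq\min_{\theta\in T}\sum_i\ell(\ip{U_i}\theta)$. The function $F$ of Lemma \ref{lem-replace} satisfies $e^{-aH_T}\le F\le|T|^se^{-aH_T}$. Thus, if $(U,U')$ is either $(X,Z)$ or $(Z,X)$, then
\begin{equation}\label{transfer}
\begin{aligned}
\P(H_T(U)\le2\eps'N)&\le e^{2a\eps'N}\,\E e^{-aH_T(U)}\le e^{\gamma n/2}\,\E e^{-aH_T(U')}\\
&\le e^{\gamma n/2}\,\P(H_T(U')\le\eps N)+e^{-(D+1)n}.
\end{aligned}
\end{equation}

For (1), let $\ell=1$ on $(-\infty,-\kappa/2]$ and $\ell=0$ on $[-\kappa/4,\infty)$. By Lemma \ref{lem-net},
\[
p_N(X)\le\P(H_\cN(X)\le\eps'N)+e^{-(D+1)n}.
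\]
By Lemma \ref{lem-cells}(1), $\cN$ is a union of $e^{o(n)}$ sets $T=\cN\cap T(e)$, and we apply \eqref{transfer} to each. The points of $\cN$ have norm at least $1/2$, so $\P(H_T(Z)\le\eps N)\le q_N(Z;-\kappa,\eps)$. This proves (1).

For (2), let $\ell=1$ on $(-\infty,0]$ and $\ell=0$ on $[\kappa/2,\infty)$. By Lemma \ref{lem-net},
\[
q_N(Z;\kappa,\eps')\le\P(H_\cN(Z)\le2\eps'N)+e^{-(D+1)n}.
\]
Let $\theta^*\in\cN$ attain $H_\cN(Z)$. By Lemma \ref{lem-cells}(2) and Fubini's theorem, there is a deterministic orthogonal map $O$ fixing $e$ such that
\[
\P\big(H_\cN(Z)\le2\eps'N,\ O\theta^*\in T(e)\big)\ge\tfrac12\,\P(H_\cN(Z)\le2\eps'N).
\]
Since $OZ$ has the law of $Z$, the left-hand side is at most $\P(H_T(Z)\le2\eps'N)$, where $T=O\cN\cap T(e)$. (If $T$ is empty, the left-hand side is zero.) Now apply \eqref{transfer}, and note that $\P(H_T(X)\le\eps N)\le q_N(X;0,\eps)$.
\end{proof}

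\subsection{Proof of Theorem \ref{th-gen}}\label{ssec-proof}

Fix $\gamma>0$ and a small $\eps>0$, and let $D\doteq\alpha\log(2/c)+1$. By \eqref{trivial}, $\Psi_\alpha(tY)\ge1-D$ for all $Y\in\cY$ and $t\in\R$, so errors of order $e^{-Dn}$ will be negligible. Both $X$ and the vectors $Z_d(Y)$ satisfy the hypothesis of Lemma \ref{lem-resample}. Constants in $O(\eps)$ terms depend only on $\alpha$ and $c$.

We first prove the upper bound. Take $\kappa$ from Lemma \ref{lem-margin} for the parameters $(\eps,D+\gamma)$, and let $d\doteq n-1+2\lceil\eps n\rceil$. Apply, in turn, Proposition \ref{prop-comp}(1), Lemma \ref{lem-margin} and Lemma \ref{lem-resample}. This gives
\[
p_N(X)\le e^{\gamma n+\chi(2\eps)N}\sup_{e\in\sph}p_N\big(Z_d(\ip Xe)\big)+2e^{-Dn}.
\]
Here $N/d\to\alpha/(1+2\eps)>1$. By \eqref{crofton}, Proposition \ref{prop-V}(1) and Lemma \ref{lem-cont}(1),
\[
\limsup_{n\to\infty}\Big(\frac1n\log p_N(X)-\cR_\alpha(X)\Big)\le\gamma+\alpha\chi(2\eps)+O(\eps).
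\]

For the lower bound, start with any subsequence. By Lemma \ref{lem-cont}(2) and tightness, there are a further subsequence, a number $t$ and unit vectors $e_n$ such that
\[
\Psi_\alpha(t\ip X{e_n})\ge\cR_\alpha(X)-2\gamma,
\]
and $\ip X{e_n}$ converges in law to some $Y\in\cY$. Take $\eps'$ from Proposition \ref{prop-comp}, and then $\kappa$ from Lemma \ref{lem-margin} for the parameters $(\eps'/2,D)$. Let $d\doteq n-1-2\lceil\eps'n/2\rceil$. Apply, in turn, \eqref{crofton}, Lemma \ref{lem-margin}, Proposition \ref{prop-comp}(2) and Lemma \ref{lem-resample}. This gives
\[
\P(V<d)\le q_N(Z_{n-1}(Y);\kappa,\eps')+e^{-Dn}\le e^{\gamma n+\chi(\eps)N}p_N(X)+2e^{-Dn}.
\]
By Proposition \ref{prop-V}(2) and Lemma \ref{lem-cont}(1), we have $\liminf\frac1n\log\P(V<d)\ge\Psi_\alpha(tY)-O(\eps)$, and $\Psi_\alpha(t\ip X{e_n})\to\Psi_\alpha(tY)$. Hence, along our subsequence,
\[
\liminf_{n\to\infty}\Big(\frac1n\log p_N(X)-\cR_\alpha(X)\Big)\ge-3\gamma-\alpha\chi(\eps)-O(\eps).
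\]
Since the initial subsequence, $\gamma$ and $\eps$ were arbitrary, the proof is complete. \qed

\section{Regularity of log-concave measures}\label{sec-lc}

Let $\xi$ be isotropic and log-concave in $\R^n$, with $n\ge2$. Klartag \cite{Kla} proved that
\begin{equation}\label{poincare}
\Var f(\xi)\le K\,\E|\nabla f(\xi)|^2,\qquad K\doteq C\log n,
\end{equation}
for all locally Lipschitz $f$ with $\E f(\xi)^2<\infty$, where $C$ is universal. We may assume that $K\ge1$. Let $\Lambda(\theta)\doteq\log\E e^{\ip\xi\theta}$, and let $\Lambda_k\doteq\nabla^k\Lambda(0)$ be the $k$-th cumulant tensor. Below, $C_k$ denotes a constant that depends only on $k$. The key point is that, for $k\ge3$, the set
\[
\mathcal S_k\doteq\{\Lambda_k(\,\cdot\,,\theta,\dots,\theta):|\theta|\le1\}\subset\R^n
\]
has Gaussian width much smaller than $\sqrt n$.

\begin{lemma}\label{lem-width}
For $k\ge3$ and a standard Gaussian vector $g$ in $\R^n$,
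\[
\E\sup_{w\in\mathcal S_k}\ip gw\le C_kK^{(k-1)/2}n^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $A_j(x)\doteq\nabla_\theta^j\,e^{\ip x\theta-\Lambda(\theta)}\big|_{\theta=0}$ be the Appell polynomials. Then $A_0=1$, and $\E A_j(\xi)=0$ for $j\ge1$. For a symmetric $j$-tensor $S$ and the standard basis $(b_l)$, we have $\partial_l\ip{A_j}S=j\ip{A_{j-1}}{S(b_l,\cdot)}$. By \eqref{poincare} and induction,
\[
\E\ip{A_j(\xi)}S^2\le(j!)^2K^j|S|^2 .
\]
For a polynomial $f$, let $\E_\theta f\doteq\E[f(\xi)e^{\ip\xi\theta-\Lambda(\theta)}]$. Its $j$-th derivative at $\theta=0$ is $\E[f(\xi)A_j(\xi)]$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{tilt}
\big|\nabla^j_\theta\,\E_\theta f\big|_{\theta=0}\big|\le j!\,K^{j/2}\sqrt{\Var f(\xi)},\qquad j\ge1.
\end{equation}
Taking $f(x)=\ip xv$, we obtain
\begin{equation}\label{flat1}
|\Lambda_{j+1}(v,\cdot)|\le j!\,K^{j/2}|v|.
\end{equation}
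Next, take $f(x)=\ip{Hx}x$ for a symmetric matrix $H$. Then $\Var f(\xi)\le4K|H|^2$, and
\[
\E_\theta f=\ip{\nabla^2\Lambda(\theta)}H+\ip{H\nabla\Lambda(\theta)}{\nabla\Lambda(\theta)}.
\]
The $j$-th derivative of the last term at $0$ is a sum of at most $2^j$ terms. Up to a permutation of indices, each non-zero term is the image of $H$ under a tensor product of two of the operators in \eqref{flat1}. It therefore has norm at most $j!\,K^{j/2}|H|$. Together with \eqref{tilt} for $j=k-2$, this gives
\begin{equation}\label{flat2}
|\Lambda_k(H,\cdot)|\le C_kK^{(k-1)/2}|H|.
\end{equation}
Since $\Lambda_k$ is symmetric, \eqref{flat2} holds for all matrices $H$.

Let $L_1$ and $L_2$ denote $\Lambda_k$ viewed as an $n\times n^{k-1}$ matrix and as an $n^2\times n^{k-2}$ matrix, respectively. By \eqref{flat1} and \eqref{flat2}, $\|L_i\|^2\le C_kK^{k-1}$. Also, $|L_i|^2=|\Lambda_k|^2\le n\|L_1\|^2$. Hence,
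\[
\tr\big((L_iL_i^{\mathsf T})^2\big)\le\|L_i\|^2|L_i|^2\le C_kK^{2k-2}n,\qquad i=1,2.
\]
View $J_l\doteq\Lambda_k(b_l,\cdot)$ as an $n\times n^{k-2}$ matrix, and let $J\doteq\sum_lg_lJ_l$. Then $\sup_{w\in\mathcal S_k}\ip gw\le\|J\|$. By Wick's formula,
\begin{align*}
\E\|J\|^4\le\E\tr\big((JJ^{\mathsf T})^2\big)
&=\Big|\sum_lJ_lJ_l^{\mathsf T}\Big|^2+\sum_{l,m}\tr\big((J_lJ_m^{\mathsf T})^2\big)+\sum_{l,m}|J_lJ_m^{\mathsf T}|^2\\
&\le\Big|\sum_lJ_lJ_l^{\mathsf T}\Big|^2+2\Big|\sum_lJ_l^{\mathsf T}J_l\Big|^2 .
\end{align*}
The last two sums are $L_1L_1^{\mathsf T}$ and $L_2^{\mathsf T}L_2$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop-reg}
Every sequence of isotropic log-concave random vectors is regular.
\end{proposition}

\begin{proof}
Property (R1) holds with $\omega(\eta)=2\eta$. For (R2), fix $R$ and $\eta$, and let $u\perp z$ with $|u|,|z|\le R$. The variables
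\[
U\doteq\ip\xi{z+u},\qquad U'\doteq\ip\xi z+|u|G
\]
have the same mean and variance, and satisfy an exponential moment bound that depends only on $R$. There are $k_0$ and $\delta_0>0$ such that any two variables with this bound, whose first $k_0$ cumulants differ by at most $\delta_0$, satisfy $|\E e^{iU}-\E e^{iU'}|\le\eta$. Otherwise, tightness and uniform integrability would produce two distinct laws with exponential tails and the same moments, which is impossible.

Cumulants are polynomials in joint moments, so $\mathcal S_k$ lies in a ball of some radius $r_k\ge1$ that depends only on $k$. Let $W_n$ be the union, over $3\le k\le k_0$, of maximal $\delta$-separated subsets of $\mathcal S_k/r_k$. Sudakov's inequality \cite{Ver} bounds the logarithm of the size of a $\delta$-separated set by $C\delta^{-2}$ times its squared Gaussian width. By Lemma \ref{lem-width}, for fixed $\delta$,
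\[
\log|W_n|=O\big(\sqrt n\,(\log n)^{k_0-1}\big)=o(n).
\]
If $\max_{w\in W_n}|\ip uw|\le\delta$, then $|\ip uw|\le r_k(1+R)\delta$ for all $w\in\mathcal S_k$. The difference between the $k$-th cumulants of $U$ and $U'$ is then
\[
\Big|k\int_0^1\Lambda_k(u,z+xu,\dots,z+xu)\,dx\Big|\le k(2R)^{k-1}r_k(1+R)\delta .
\]
For small $\delta$, this is at most $\delta_0$ for all $3\le k\le k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rate}]
For each $n$, choose $X^{(n)}$ that attains the supremum to within $1/n$. Both $p_N$ and $\cR_\alpha$ are invariant under invertible linear maps, so we may assume that $X^{(n)}$ has identity covariance. Now apply Proposition \ref{prop-reg} and Theorem \ref{th-gen}.
\end{proof}

\section{The relationship with Wendel's rate}\label{sec-wendel}

\begin{lemma}\label{lem-window}
Let $\mathcal F$ be a family of centered variables of variance one whose squares are uniformly integrable. There is $\alpha_0>2$ such that $\Psi_\alpha(tY)\le\cW_\alpha$ for all $\alpha\le\alpha_0$, $t\ge0$ and $Y\in\mathcal F$.
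\end{lemma}

\begin{proof}
The infimum defining $\Psi_\alpha(0)$ is attained at $\beta=\alpha(\alpha-2)_+$. It therefore suffices to show that $\M_\beta(tY)\le\M_\beta(0)$ for all small $\beta>0$, uniformly in $t$ and $Y$. Let $v_\beta\doteq(1-h_\beta)/\beta$. This function is non-negative and non-increasing, $v_\beta(0)\le1/4$, and
\[
v_\beta''(y)=\E\big[(1-\beta(G+y)^2)e^{-\beta(G+y)^2/2};\ G+y<0\big]\in[-1,1].
\]
As $\beta\to0$, we have $v_\beta(y)\to v_0(y)\doteq\frac12\E(G+y)_-^2$ and $v''_\beta(y)\to\Phi(-y)$, locally uniformly.

By uniform integrability, $\E Y_-=\frac12\E|Y|$ is bounded away from zero on $\mathcal F$. Since $\E Y^2=1$, there is $a>0$ with $\P(Y\le-a)\ge a$ for all $Y\in\mathcal F$. Choose $T$ with $a\,v_0(-aT)>1/4$. For $t\ge T$ and small $\beta$,
\[
\E v_\beta(tY)\ge a\,v_\beta(-aT)>v_\beta(0).
\]
For $0\le t\le T$, Taylor's formula and $\E Y=0$ give
\[
\E v_\beta(tY)-v_\beta(0)=t^2\,\E\Big[Y^2\int_0^1(1-x)\,v_\beta''(xtY)\,dx\Big].
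\]
By uniform integrability, the last expectation is at least $a^3/4-o(1)$ as $\beta\to0$, uniformly in $t\le T$ and $Y\in\mathcal F$. Thus, $\E v_\beta(tY)\ge v_\beta(0)$ in both cases, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-wendel}]
For (1), apply Lemma \ref{lem-window} to the family of all isotropic log-concave real variables, and recall that $z=0$ gives $\cW_\alpha$.

For (2), let $b_n$ be a barycentric coordinate of $\Delta^{(n)}$, so that $\P(b_n>x)=(1-x)^n$ on $[0,1]$. Then $1-(n+1)b_n$ is a linear functional of $\Delta^{(n)}$, and
\begin{equation}\label{simplexlimit}
1-(n+1)b_n\to1-E\quad\text{in law}.
\end{equation}
By \eqref{trivial}, $\liminf_n\cR_\alpha(\Delta^{(n)})\ge\alpha\log(1-1/e)$. This exceeds $\cW_\alpha$ precisely when
\[
\alpha\log(2-2/e)>\alpha\log\alpha-(\alpha-1)\log(\alpha-1).
\]
At $\alpha=16$, the left-hand side exceeds $3.75$ and the right-hand side is below $3.741$. For $\alpha\ge16$, the left-hand side has the larger derivative, since $2-2/e>16/15$.
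\end{proof}

\section{The corresponding results for product measures}\label{sec-prod}

For independent coordinates, neither log-concavity nor exponential moments are needed.

\begin{theorem}\label{th-prod}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with mean zero, variance one and no atoms, and let $X^{(n)}=(\xi_1,\dots,\xi_n)$. Then
\[
\lim_{n\to\infty}\frac1n\log p_N(X^{(n)})=\sup_{k\ge1}\ \sup_{z\in\R^k}\Psi_\alpha\Big(\sum_{j=1}^kz_j\xi_j\Big).
\]
This limit equals $\cW_\alpha$ for all $\alpha\le\alpha_0$, where $\alpha_0>2$ depends on the law of $\xi_1$. If that law is not symmetric, the limit is strictly larger than $\cW_\alpha$ for all sufficiently large $\alpha$.
\end{theorem}

\begin{proof}
We first check that the sequence is regular. If $\theta\in\sph$ and $\max_j|\theta_j|\le\delta$, then by the Lindeberg--Feller theorem, the distribution function of $\ip{X^{(n)}}\theta$ is uniformly close to $\Phi$ when $\delta$ is small. If some $|\theta_j|>\delta$, condition on the other coordinates, and use the uniform continuity of the distribution function of $\xi_1$. Choosing $\delta$ small and then $\eta$ small proves (R1).

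For (R2), let $W_n$ be the standard basis, and let $\phi$ be the characteristic function of $\xi_1$. Given $\gamma>0$, choose $b>0$ such that $|\log\phi(x)+x^2/2|\le\gamma x^2$ for $|x|\le2b$. Let $z,u$ be as in (R2), with $\delta\le b$. The set $J\doteq\{j:|z_j|>b\}$ has at most $R^2/b^2$ elements. For $j\in J$, we have $|\phi(z_j+u_j)-\phi(z_j)|\le\delta$. Since $u\perp z$,
\[
\Big|\sum_{j\notin J}\big(\log\phi(z_j+u_j)-\log\phi(z_j)\big)+\frac{|u|^2}2\Big|\le5\gamma R^2+|J|(R\delta+\delta^2).
\]
Choosing $\gamma$ small and then $\delta$ small proves (R2).

The formula now follows from Theorem \ref{th-gen}, because $\cR_\alpha(X^{(n)})$ is non-decreasing in $n$. Next, write $\xi_j$ as a bounded centered variable plus a centered variable of small variance. This shows that the squares of the projections $\ip{X^{(n)}}\theta$, $\theta\in\sph$, are uniformly integrable, so Lemma \ref{lem-window} provides $\alpha_0$.

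Lastly, suppose that $\E\Phi(t\xi_1)=1/2$ for all $t$. Differentiating gives $\E[\xi_1e^{-t^2\xi_1^2/2}]=0$ for all $t$, and uniqueness of Laplace transforms shows that $\xi_1$ is symmetric. Hence, in the non-symmetric case, $\E\Phi(t\xi_1)>1/2$ for some $t\in\R$. The final claim follows from \eqref{trivial} and the fact that $\cW_\alpha/\alpha\to-\log2$ as $\alpha\to\infty$.
\end{proof}

\section{Analysis of the variational formula}\label{sec-var}

In Sect.~\ref{ssec-exp}, we show that for each $\beta$, a suitably scaled exponential law gives the largest value of $\M_\beta$. The scale depends on $\beta$, so this does not immediately compare the infima over $\beta$. We close this gap with Proposition \ref{prop-V}(2). In Sect.~\ref{ssec-conj}, we state two conjectures.

\subsection{Comparison with the exponential law}\label{ssec-exp}

\begin{lemma}\label{lem-inflect}
There is a continuous function $\beta\mapsto y_\beta\le0$ on $(0,\infty]$ such that $h_\beta''>0$ on $(-\infty,y_\beta)$ and $h''_\beta<0$ on $(y_\beta,\infty)$.
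\end{lemma}

\begin{proof}
Since $h_\infty=\Phi$, we take $y_\infty=0$. Let $\beta<\infty$ and $x_0\doteq-\beta^{-1/2}$. The function $\psi_\beta$ is continuously differentiable. Its second derivative is positive to the left of $x_0$, and non-positive to the right. Therefore,
\[
\frac{h_\beta''(y)}{\varphi(x_0-y)}=\int\psi_\beta''(x)\,e^{(x-x_0)y-(x^2-x_0^2)/2}\,dx
\]
is strictly decreasing in $y$. It must vanish at some point $y_\beta$, because $h_\beta$ is bounded. We have $y_\beta<0$, since $h_\beta''(0)=(\lambda^3-\lambda)/2<0$. Finally, $h_\beta''(y)=\int\psi_\beta(x)\varphi''(x-y)\,dx$ is continuous in $\beta\in(0,\infty]$ for each $y$. In view of the sign pattern, $y_\beta$ is continuous as well.
\end{proof}

\begin{lemma}\label{lem-exp}
Let $Y$ be a centered log-concave real variable. There is a continuous function $s:(0,\infty]\to[0,\infty)$ such that $\M_\beta(Y)\le\M_\beta\big(s(\beta)(1-E)\big)$ for all $\beta\in(0,\infty]$.
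\end{lemma}

\begin{proof}
Let $F(y)\doteq\E(y-Y)_+$. This function is log-concave, being a convolution of log-concave functions, and $F(y)\ge y_+$ by Jensen's inequality. For $s>0$,
\[
F_s(y)\doteq\E\big(y-s(1-E)\big)_+=\begin{cases}s\,e^{y/s-1},&y\le s,\\ y,&y\ge s.\end{cases}
\]
Let $F_0(y)\doteq y_+$. For $y\le0$, the value $F_s(y)$ is jointly continuous in $(s,y)$, and increases strictly from $0$ to $\infty$ with $s$. Hence, the equation $F_s(y_\beta)=F(y_\beta)$ defines a continuous function $s=s(\beta)$.

We claim that $F\le F_s$ on $(-\infty,y_\beta]$, and $F\ge F_s$ on $[y_\beta,\infty)$. If $s=0$, then $F$ vanishes on $(-\infty,y_\beta]$ and the claim is clear. If $s>0$, then $F\ge F_s$ on $[s,\infty)$. On $(-\infty,s]$, the ratio $F/F_s$ is log-concave, equals $1$ at $y_\beta$, and is at least $1$ at $s>y_\beta$. This proves the claim.

Since $h_\beta(x)=\int h_\beta''(y)(x-y)_+\,dy$ and both variables are centered, Lemma \ref{lem-inflect} gives
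\[
\M_\beta\big(s(1-E)\big)-\M_\beta(Y)=\int h_\beta''(y)\big(F_s(y)-F(y)\big)\,dy\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-simplex}]
We have $\cW_\alpha=\Psi_\alpha(0)\le\cR_\alpha(X)$, and also $\Psi_\alpha(0)\le\cR_\alpha^*$. For $z\ne0$, let $Y=\ip Xz$, and let $s$ be the function from Lemma \ref{lem-exp}. The variable $1-E$ belongs to $\cY$ for a suitable choice of $c$ and $\omega$. Apply both parts of Proposition \ref{prop-V} to it, with $a=\alpha$ and $\beta_0>0$. Since $\P(V<d)\le\P(V\le d)$, we obtain
\[
\cR^*_\alpha\ge\inf_{\beta_0\le\beta<\infty}\Big\{\frac12\log\frac{1+\beta}{1+\beta_0}+\alpha\log\M_\beta\big(s(\beta)(1-E)\big)\Big\}
\ge\Psi_\alpha(Y)-\frac12\log(1+\beta_0).
\]
Letting $\beta_0\downarrow0$ and taking the supremum over $z$ gives $\cR_\alpha(X)\le\cR^*_\alpha$. Conversely, \eqref{simplexlimit} and Lemma \ref{lem-cont}(1) show that $\liminf_n\cR_\alpha(\Delta^{(n)})\ge\Psi_\alpha(t(1-E))$ for every $t$. Thus, $\cR_\alpha(\Delta^{(n)})\to\cR_\alpha^*$, and Theorem \ref{th-rate} completes the proof.
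\end{proof}

\subsection{Conjectures}\label{ssec-conj}

Theorem \ref{th-simplex} identifies the worst body only up to a factor $e^{o(n)}$. We expect that this factor can be removed.

\begin{conjecture}
For all $n$ and $N$, the probability that $N$ uniform points of a convex body in $\R^n$ have a convex hull that misses the centroid is largest for simplices.
\end{conjecture}

By Theorems \ref{th-wendel} and \ref{th-simplex}, there is a largest $\alpha_*\in(2,16]$ such that $\cR^*_\alpha=\cW_\alpha$ for all $\alpha\le\alpha_*$. We have not determined its value.

\begin{conjecture}
For every $\alpha>\alpha_*$, we have $\cR^*_\alpha>\cW_\alpha$, and the scales $t$ that attain $\cR^*_\alpha$ stay bounded away from zero as $\alpha\downarrow\alpha_*$.
\end{conjecture}

The second assertion would mean that the most likely way for a random polytope to miss the centroid of a simplex changes discontinuously at $\alpha_*$.

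\end{document}
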